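# Entropic forces and the cohesion of flocks: A logarithmic threshold for metric and topological interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Birds that align their flight directions lose entropy, and this loss acts as a force on their positions. Simulations of a maximum entropy model suggested that the force tears a flock apart when interactions are metric, but is harmless when they are topological. We analyze this model rigorously in three dimensions, without the spin-wave approximation. For both kinds of interaction, the number of neighbors needed to connect $N$ birds at alignment strength $J$ is of order $\ln(NJ)$, uniformly in $J\ge1$. No fixed number of neighbors keeps a large flock connected. At very strong alignment the two interactions do differ qualitatively, but in the opposite direction to the one suggested. A topological flock shatters into groups of the smallest possible size. A metric flock sheds a fraction of its birds, fixed by the density of the best sphere packing, and compresses the rest.

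## I. Introduction

A force need not come from an energy. When part of a flock separates from the rest, it becomes free to choose its own heading, and the gain in entropy favors the separation. How many neighbors must each bird follow to resist this tendency? Does it matter how these neighbors are chosen?

Castellana, Bialek, Cavagna and Giardina [1] posed these questions within the maximum entropy description of flocks [2]. They integrated out the flight directions in the spin-wave approximation, and sampled the resulting distribution of positions for small flocks. With topological interactions [3], where a bird follows its $n_c$ nearest neighbors, about seven neighbors kept the flock connected. With metric interactions, where it follows all birds within a fixed range, the flock broke up. To reach larger flocks they replaced positions by abstract graphs. There the metric threshold grew roughly as $\ln N$, while two topological neighbors sufficed.

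We know of rigorous thresholds only for independent positions, that is, at $J=0$. In that case metric graphs need of order $\ln N$ neighbors [4], and so do nearest-neighbor graphs, which have been studied mainly in the plane [5, 6]. These arguments do not carry over directly. The entropic force is nonlocal, and the elementary bound on its effect is a factor $e^{CJ}$ per bird. This is useless at the values $J\approx16\,n_c$ used in Ref. [1].

Here we obtain bounds in which $J$ enters only through $\ln J$, and use them to locate the threshold for the full distribution of positions. The bounds also show that, apart from a constant factor per bird, each separate group carries a weight $J$. This links the metric flock to the continuum random-cluster model [7]. Percolation has been studied in that model [8], and its relation to hard spheres at large cluster weight is known [9]. We use this relation to determine the fate of a strongly aligned flock.

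## II. Cohesion in the maximum entropy model

We place $N$ birds in a periodic cube of volume $N$, and write $k=n_c$, a positive integer. In the metric case, the neighbors of bird $i$ are the other birds within distance $r_c$, where $4\pi r_c^3/3=k$. In the topological case they are its $k$ nearest birds. The distance $r_i$ to the last of these is the *radius* of $i$, and the ball of that radius around $i$ is *its ball*. Ties have probability zero and are ignored.

Let $n_{ij}=1$ if $j$ is a neighbor of $i$, let $n_{ij}=0$ otherwise, and put $n_i=\sum_jn_{ij}$. Flight directions are unit vectors $s_i$ in three dimensions. The motional distribution of the positions $x$ is $P(x)\propto Z(x)$, where
$$
Z(x)=\int\prod_i\frac{ds_i}{4\pi}\exp\Big[-\sum_{i<j}K_{ij}(1-s_i\cdot s_j)\Big],\qquad
K_{ij}=J\Big(\frac{n_{ij}}{n_i}+\frac{n_{ji}}{n_j}\Big),\tag{1}
$$
with $0/0=0$. An isolated bird pays no alignment penalty, as in the formula sampled in Ref. [1].

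A *group* is a connected component of the graph of nonzero couplings. We write $\kappa$ for the number of groups and $P_c$ for the probability that $\kappa=1$.

**Theorem 1.** *There are absolute constants $a,A,c>0$ such that, for either interaction and all $N\ge A$, $J\ge1$ and $1\le k\le cN$,*
$$
P_c\le N^{-1/2}\ \text{ if }k\le a\ln(NJ),\qquad
P_c\ge1-e^{-ck}\ \text{ if }k\ge A\ln(NJ).
$$
*Moreover, $\langle\kappa\rangle\ge Ne^{-Ak}$.*

**Theorem 2.** *Fix $k\ge6$ and $\varepsilon>0$, and put $p_k=4\pi\sqrt2/(3k)\approx5.92/k$. If $J$ is large enough, and then $N$ is large enough, the following hold with probability at least $1-2e^{-N}$.*

- *In the topological case, at least $(1-\varepsilon)N$ birds are in groups of exactly $k+1$.*
- *In the metric case, at least $(p_k-\varepsilon)N$ birds are isolated, and at least $(1-p_k-\varepsilon)N$ birds have $(\ln J)^{1/3}$ or more neighbors.*

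Below, $c$ and $C$ are positive constants, independent of $N$, $k$ and $J$, that may change from line to line. For a ball $D$, we write $tD$ for the concentric ball with $t$ times its radius, and $\nu(D)$ for the number of birds in $D$. The condition $k\le cN$ ensures that the balls we construct fit in the box.

## III. Bounds on the motional free energy

A *clique of strength $\gamma$* is a set of birds whose mutual couplings are all at least $\gamma$. In the metric case we divide the box into cubic *cells* of side between $r_c/4$ and $r_c/2$, so that the birds in a cell form a clique.

We need two facts about spins. They hold for arbitrary nonnegative couplings and are proved in Appendix A.

- **(S1)** Adding $\gamma$ to $K_{ij}$ divides $Z$ by at most $1+2\gamma$. Afterwards, $\langle1-s_i\cdot s_j\rangle\le1/\gamma$.
- **(S2)** Any two members of a clique of size $\mu$ and strength $\gamma$ satisfy $\langle1-s_i\cdot s_j\rangle\le C/(\gamma\mu)$.

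We also need three geometric facts, proved in Appendix B.

- **(G1)** For every bird, $\sum_jn_{ji}/n_j\le C$, and hence $\sum_jK_{ij}\le CJ$.
- **(G2)** In the topological case, the birds whose balls meet a ball $D$ can be divided into at most $C[1+\nu(3D)/k]$ cliques. The whole flock can be divided into at most $CN/k$ cliques. Every clique has strength $J/k$ and at most $2k+1$ members.
- **(G3)** If we remove a set $S$ of birds and insert a set $S'$, the new couplings satisfy $\sum_{i<j}(K'_{ij}-K_{ij})_+\le CJ(|S|+|S'|)$. Here $K_{ij}=0$ if $i$ or $j$ is new.

It is convenient to use the weight $W(x)=J^{|x|}Z(x)$, where $|x|$ is the number of birds.

### A. The weight of a group

We first show that, for every configuration of $N$ birds,
$$
c^NJ^{\kappa}\le W\le C^NJ^{\kappa}.\tag{2}
$$

For the lower bound, choose a root in each group, and restrict every other spin to $1-s_i\cdot s_{\rm root}\le1/J$. Since $\sum_{i<j}K_{ij}\le JN$, this gives $Z\ge(2J)^{\kappa-N}e^{-4N}$.

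For the upper bound, divide the flock into cliques $Q_a$ of sizes $\mu_a$, such that every nonzero coupling touching $Q_a$ is at least $J/q_a$, with $q_a\ge1$ and $\sum_aq_a\le CN$. In the topological case, (G2) provides such a division with $q_a=k$. In the metric case we use the occupied cells, and let $q_a$ count the birds within $r_c$ of the cell.

Within each group, list the cliques so that each one after the first begins with a bird coupled to an earlier clique. Let $\beta_i$ be the total coupling of bird $i$ to earlier birds. Integrate over the spins in reverse order. Each bird other than the first in its group contributes at most $e^{-\beta_i}\sinh\beta_i/\beta_i\le1/(2\beta_i)$. For the $j$-th bird of $Q_a$ we have $\beta_i\ge\max(j-1,1)J/q_a$. Hence
$$
J^{N-\kappa}Z\le\prod_a\frac{q_a^{\mu_a}}{(\mu_a-1)!}\le e^{2\sum_aq_a}\le C^N,
$$
which proves Eq. (2). The same division shows that $\kappa\le CN/k$.

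Equation (2) also holds for the spin-wave weight of Ref. [1]. By the matrix-tree theorem, that weight is $2^{\kappa-N}/T$ in our normalization, where $T$ is the sum of $\prod K_{ij}$ over maximal spanning forests. We have $T\ge\prod\beta_i$, with the product over all birds but the first of each group, and $T\le(CJ)^{N-\kappa}$ by (G1).

Now take $m_0$ balls centered on a cubic grid, with radii one tenth of the grid spacing.

- In the topological case, let $m_0=\lfloor N/(k+1)\rfloor$, and put between $k+1$ and $2k+1$ birds in each ball.
- In the metric case, use a spacing between $2r_c$ and $4r_c$, and distribute the birds evenly.

In both cases $m_0\ge cN/k$ and $\kappa\ge m_0$. Independent uniform positions produce such an arrangement with probability at least $N!(ck/N)^N/(Ck)^N\ge c^N$. Equation (2) therefore gives
$$
P(\kappa\le m_0-u)\le C^NJ^{-u}.\tag{3}
$$
Consequently there is an absolute $L\ge1$ such that $P(\kappa\le m_0/2)\le e^{-N}$ whenever $J\ge e^{Lk}$. This proves Theorem 1 in that regime. Until Section V we assume that $J\le e^{Lk}$.

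### B. The cost of a local change

Let $x'$ be obtained from $x$ by removing $S$ and inserting $S'$. Call a bird of $x$ *affected* if it is removed or if one of its couplings increases. Suppose that the affected birds lie in $M$ disjoint cliques of $x$, of strength $J/q$ and sizes $\mu_a$. We claim that for every $0<t\le1$,
$$
\ln\frac{W(x)}{W(x')}\le C\Big[\frac{|S|+|S'|}{t}+M\ln(2J)+\sum_{\mu_a<tq}\mu_a\ln\frac q{\mu_a}\Big].\tag{4}
$$

To prove this, introduce an auxiliary spin $s_0$. For a retained bird put $\Delta_i=\sum_j(K'_{ij}-K_{ij})_+$, and for a removed bird put $\Delta_i=J$. By (G3), $\sum_i\Delta_i\le CJ(|S|+|S'|)$. Let $Z_\Delta$ be the partition function of $x$ with an extra coupling $2\Delta_i$ between each bird and $s_0$.

We bound the increases of the couplings in $x'$ using
$$
1-s_i\cdot s_j\le2(1-s_i\cdot s_0)+2(1-s_j\cdot s_0).\tag{5}
$$
After this replacement, each new spin is coupled only to $s_0$, and by (G1) its integral is at least $c/J$. In $Z_\Delta$, we drop the couplings of each removed spin to the other birds, after which its integral is at most $1/(4J)$. The remaining integrals are identical, so
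$$
W(x')\ge c^{|S'|}J^{|x|}Z_\Delta .
$$

To bound $Z_\Delta$, start from $x$ and a free spin $s_0$, and increase the couplings in three stages.

1. In each clique with $\mu_a<tq$, raise all couplings uniformly until the strength is $J/\mu_a$. By (S2), $d\ln Z/d\gamma\ge-C\mu_a/\gamma$ when the strength is $\gamma$. So $\ln Z$ falls by at most $C\mu_a\ln(q/\mu_a)$.
2. Couple one member of each clique to $s_0$ with strength $J$. By (S1), this divides $Z$ by at most $(1+2J)^M$. Now (S1), (S2) and the triangle inequality give $\langle1-s_i\cdot s_0\rangle\le C/(tJ)$ for every affected bird.
3. Add the couplings $2\Delta_i$. By Jensen's inequality, $\ln Z$ falls by at most $C\sum_i\Delta_i/(tJ)$.

The final partition function is at most $Z_\Delta$, because increasing a coupling decreases the integrand. This proves Eq. (4).

A simpler form will often suffice. Suppose that $x$ and $x'$ agree outside $2D$, and that each has at most $\nu$ birds in $30D$, where $\nu\ge k$. In the metric case, let the radius of $D$ lie between $r_c$ and a fixed multiple of $r_c$. In the topological case the radius is arbitrary, but we require:

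**(T)** $x'$ has at least $k+1$ birds in $2D$, and no bird outside $3D$ has a larger radius in $x'$ than in $x$.

Then
$$
W(x)\le e^{C\nu}W(x').\tag{6}
$$

In the metric case, the affected birds lie in $4D$, so we can take $M\le C$ and $q=\nu$. In the topological case, (T) implies that birds in $3D$ have all their new neighbors in $8D$. It also implies that a bird outside $3D$ can acquire only inserted birds as new neighbors, and only if its old ball meets $2D$. Thus the old ball of every affected bird meets $8D$, and (G2) gives $M\le C\nu/k$ with $q=k$. In both cases Eq. (6) follows from Eq. (4) with $t=1$, since $\mu\ln(q/\mu)\le q$.

## IV. The connectivity threshold

### A. Moving birds

We compare probabilities by moving birds, sometimes changing their number while keeping the box, $k$ and $r_c$ fixed. Let $d\lambda=dx_1\cdots dx_n/n!$ be the volume element on sets of $n$ points. Let $\Xi_n=\int W\,d\lambda$, and let $P_n$ be the corresponding distribution.

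Suppose that each $x$ in an event $E$ has at least $\alpha$ removable subsets $S$ of size $m$. Each belongs to a family $G$, which may depend on $x\setminus S$. Suppose that replacing $S$ by any member of a family $F$ of $m'$-point sets gives a configuration $x'$ with three properties:

- it lies in an event $E'$;
- $W(x)\le\Theta W(x')$;
- it has at most $\alpha'$ subsets that belong to $F$.

Then, with $n'=n-m+m'$,
$$
P_n(E)\le\Theta\,\frac{\alpha'}{\alpha}\,\frac{\sup\lambda(G)}{\lambda(F)}\,\frac{\Xi_{n'}}{\Xi_n}\,P_{n'}(E').\tag{7}
$$
To see this, sum $W(x)\le\Theta W(x')$ over $S$, integrate over $x$ and $F$, and apply to both $x$ and $x'$ the identity
$$
\int d\lambda(x)\sum_{S\subset x}f(x\setminus S,S)=\iint d\lambda(R)\,d\lambda(S)\,f(R,S).
$$
Unless stated otherwise we use $\alpha=1$, and bound $\alpha'$ by $2^\nu$ when the region of insertion ends up with at most $\nu$ birds.

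Removing birds can force distant birds to find new neighbors. We prevent this with a *screen*, a device similar to the constructions of Refs. [5, 6]. Given a ball $D$ of radius $\rho$, choose a maximal $\rho/4$-separated set on the concentric sphere of radius $3\rho/2$. Place a small ball of radius $\rho/10$ around each of its points. The number $b_0$ of these balls is an absolute constant. A screen is a set of birds contained in the small balls, with at least $k+1$ in each. Screens of $m\ge b\equiv b_0(k+1)$ birds have measure at least $(c|D|)^m/m!$, where $|D|$ is the volume of $D$.

A bird at distance $d\ge\rho$ from the center has an entire small ball within distance $|d-1.5\rho|+0.35\rho$. This distance is less than $d-\rho/10$, and is less than $d-\rho$ when $d\ge3\rho$. Hence, once a screen is added, (T) holds whatever we do inside $D$, and no bird outside $D$ has a topological neighbor in $D/10$.

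Finally, let $B=32(b_0+1)$, and let $\ell$ be the radius of a ball of volume $Bk$, so that $\ell\ge4r_c$. Choose a maximal $\ell$-separated set $\mathcal Z$ in the box. The balls $D_z$ of radius $\ell$, for $z\in\mathcal Z$, cover the box. The balls $30D_z$ have bounded overlap, and
$$
N/(Bk)\le|\mathcal Z|\le8N/(Bk).
$$
Call $D_z$ *full* if it holds at least $b+k+1$ birds. By the choice of $B$, when $n\ge N$ at least half of the birds lie in full balls.

As a first application,
$$
\Xi_n\le e^{Cm}\,\Xi_{n+m}\qquad(n,m\ge k+1,\ \ n+m\le2N).\tag{8}
$$
By iteration it suffices to treat $m\le2k+1$. In every configuration, at least half of the centers have $\nu(30D_z)\le Ck$. So some fixed center has this property with probability at least $1/2$. Insert $m$ birds anywhere in its ball. Insertion increases no radius, so Eq. (6) applies. Since $\lambda(F)=(Bk)^m/m!\ge1$, Eq. (7) gives Eq. (8).

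### B. Too few neighbors

Call $z$ *available* if $D_z$ is full and $\nu(30D_z)\le Ck$. We first show that, with probability at least $1-e^{-N}$, there are at least $cN/k$ available centers.

If fewer than $\eta|\mathcal Z|$ balls are full, half of the birds lie in a union of balls of total volume at most $8\eta N$. For uniform positions this has probability at most $2^{|\mathcal Z|+N}(8\eta)^{N/2}$. Since $J^\kappa\le C^N$, Eq. (2) raises this probability by at most $C^N$. It is therefore below $e^{-N}$ for a small absolute $\eta$. By bounded overlap, at most $\eta|\mathcal Z|/2$ centers have $\nu(30D_z)>Ck$ if this $C$ is large enough.

At an available center, remove all the birds in $D_z$. Put $k+1$ of them in $D_z/10$, and arrange the others as a screen. For either interaction, the birds in $D_z/10$ are now uncoupled from all others. Let $Y_z$ be the event that $D_z/10$ contains an entire group. Equations (6) and (7), summed over the number of birds removed, give
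$$
P(z\text{ available})\le e^{Ck}P(Y_z).
$$
The balls $D_z/10$ are disjoint, so $\sum_z\mathbf 1_{Y_z}\le\kappa$. Summing over $z$ gives $\langle\kappa\rangle\ge Ne^{-Ck}$.

The same move destroys at most $Ck^2$ links. In the metric case these are links of the moved birds. In the topological case they start at birds whose balls meet $2D_z$, and (G2) allows only $Ck$ such birds. A connected flock therefore becomes one with at most $Ck^2$ groups, and
$$
P(\kappa=1,\ z\text{ available})\le e^{Ck}P(Y_z,\ \kappa\le Ck^2).
$$
Summing over $z$, we find
$$
P_c\le e^{-N}+e^{Ck}/N.\tag{9}
$$
If $k\le a\ln(NJ)$ and $J\le e^{Lk}$, then $k\le2a\ln N$ for small $a$. Equation (9) then gives $P_c\le N^{-1/2}$.

### C. Enough neighbors

Now let $k\ge A\ln(NJ)$ with $A$ large. We exclude four kinds of defect in turn. Constants in each step may depend on those fixed in earlier steps.

*Overcrowding.* Let $n=N$ or $n=N+k+1$. Suppose that $D_z$ is the most populated of our balls and holds $\nu$ birds. It is full, and $\nu(30D_z)\le C\nu$. Replace its birds by a screen of $b$ birds. By Eqs. (6)–(8), the probability of this pair $(z,\nu)$ is at most
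$$
e^{C\nu}(Bk)^\nu/\nu!\le(Ck/\nu)^\nu .
$$
So for a large absolute $A_1$, every $D_z$ holds at most $A_1k$ birds, except with probability $Ne^{-k}$. We restrict to this event from now on.

For $n=N+k+1$, some pair $(z,\nu)$ with $\nu\le A_1k$ has probability at least $1/(2NA_1k)\ge e^{-Ck}$. Replacing these birds by a screen of $\nu-k-1$ birds gives
$$
\Xi_{N+k+1}\le e^{Ck}\,\Xi_N.\tag{10}
$$

*Large holes, in the topological case.* Let $D$ have volume $A_2k$, and suppose that $\nu(30D)\le k$. Insert $k+1$ birds in $D$. By Eqs. (6), (7) and (10), this event has probability at most $e^{Ck}A_2^{-k}$, where $C$ does not depend on $A_2$. Choose $A_2$ large, and cover the box by at most $N$ such balls.

Except with probability $Ne^{-k}$, every point then has more than $k$ birds within 31 times the radius of $D$. Using two disjoint balls of that size, every point has at least $2k+2$ birds within a distance $\rho_1\le C\ell$. All radii are thus at most $\rho_1$, even after any $k+1$ birds are removed. We restrict to this event too.

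*Tight clumps, in the topological case.* Suppose that a ball of volume $\eta k$ holds $k+1$ or more birds, and remove $k+1$ of them. The concentric ball of radius $\rho_1$ satisfies (T), with $\nu\le Ck$. By Eqs. (6)–(8), this event has probability at most $(C\eta)^{k+1}$.

Choose $\eta$ small and take a union bound over a covering of the box. Except with probability $CNe^{-k}$, no ball of a certain radius $\rho_0\ge cr_c$ holds more than $k$ birds. Any two birds within distance $\rho_0$ are then neighbors. In the metric case this conclusion is automatic, with $\rho_0=r_c$.

*Empty cubes.* Divide the box into cubes of side between $\rho_0/8$ and $\rho_0/4$. Birds in the same cube or in touching cubes are neighbors, so the flock is connected if no cube is empty.

Suppose that a cube $Q$ is empty, and let $D_z$ be the most populated ball. We will move $m\le k$ birds from $D_z$ to $Q$. Whichever birds we move, the affected birds lie within $C\ell$ of $z$ or $Q$. The birds in this region can be divided into at most $M_0$ cliques of strength $J/q$, where $M_0$ and $q/k$ are absolute constants.

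The cost in Eq. (4) depends on the sizes of these cliques, so we choose $m$ to fit a gap among the sizes. Put $t_1=1/e$. Recursively set $\eta_j=e^{-A_3/t_j}$, and choose a constant $t_{j+1}<t_j$ so small that
$$
M_0\,q\,t_{j+1}\ln(1/t_{j+1})\le\eta_jk .
$$
For some $j\le M_0+1$, no clique size lies in $[t_{j+1}q,\,t_jq)$. Take $m=\lceil\eta_jk\rceil$, which is at most $2\eta_jk$ because $k$ is large. With $t=t_j$, the last sum in Eq. (4) is at most $m$, so
$$
\Theta\le(2J)^Ce^{Cm/t_j}.
$$

Any $m$ birds of $D_z$ may be moved, so $\alpha\ge(k/m)^m$. Also $\alpha'=1$ and $\lambda(G)/\lambda(F)\le C^m$. For given $Q$, $z$ and $j$, Eq. (7) bounds the probability by
$$
(2J)^C\big(Ce^{C/t_j}\eta_j\big)^m\le(2J)^Ce^{-m},
$$
provided that $A_3$ is a large enough absolute constant.

Summing over $Q$, $z$ and $j$, and adding the earlier exceptions, we obtain
$$
1-P_c\le(NJ)^Ce^{-ck}.
$$
This completes the proof of Theorem 1.

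## V. Metric and topological flocks at strong alignment

We now fix $k\ge6$ and allow constants to depend on it. Write $\Lambda=\ln J$. The only property of the weight used in this section is Eq. (2), so Theorem 2 also holds for the spin-wave distribution of Ref. [1].

### A. Topological flocks shatter

By Eq. (3), $\kappa\ge N/(k+1)-CN/\Lambda$, except with probability $e^{-N}$. Every group has at least $k+1$ birds. A group of size $s>k+1$ satisfies $s\le(k+2)(s-k-1)$. The number of birds in such groups is therefore at most
$$
(k+2)\,[N-(k+1)\kappa]\le CN/\Lambda .
$$
This proves the first part of Theorem 2.

### B. Metric flocks are compressed

Birds in different groups are more than $r_c$ apart, so maximizing $\kappa$ is a sphere-packing problem. At the Kepler density the box holds
$$
\kappa_0=\sqrt2N/r_c^3=p_kN<N
$$
centers with this separation.

Take face-centered cubic sites with spacing $(1+1/\Lambda)r_c$. For large $N$, at least $\kappa_0(1-C/\Lambda)$ of them fit in the box. Distribute the birds evenly among balls of radius $r_c/(3\Lambda)$ around the sites. Each site then carries its own group, and uniform positions produce such an arrangement with probability at least $(c/\Lambda^3)^N$. By Eq. (2), except with probability $e^{-N}$,
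$$
\kappa\ge\kappa_0-\delta N,\qquad\delta=C\,\frac{\ln\Lambda}{\Lambda}.\tag{11}
$$

Where do the remaining birds go? Appendix C derives the following statement from Hales's proof of the Kepler conjecture [10].

**Cage lemma.** *Let $R$ be an $r_c$-separated set in a large periodic box, and put $d=\kappa_0-|R|$. Then $d\ge0$. Extend $R$ to a maximal $r_c$-separated set $\hat R$. There are numbers $\gamma_v\le r_c$, for $v\in\hat R$, with $\sum_v\gamma_v\le Cr_cd$ and the following property. If $y$ is within $r_c$ of $v$, and within $r_c$ of at most one point of $R$, then $|y-v|\le\gamma_v$.*

We call the ball of radius $\gamma_v$ around $v$ its *cage*.

Fix a slab of volume $N/\Lambda$. Select one bird from each group, and let $R$ consist of the selected birds farther than $r_c$ from the slab. Since the selected birds are $r_c$-separated, $|R|\ge\kappa-CN/\Lambda$. On the event (11), therefore, $d\le C\delta N$.

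A bird of $S=x\setminus R$ cannot be within $r_c$ of two points of $R$, since these belong to different groups. By maximality of $\hat R$, it lies in a cage. Call a cage *narrow* if $\gamma_v\le r_c\Lambda^{-1/2}$, and *wide* otherwise. The lemma has three consequences:

- All cages together have volume at most $C\delta N$.
- The narrow cages have volume at most $C\delta N/\Lambda$.
- There are at most $C\delta N\Lambda^{1/2}$ wide cages.

Suppose that at least $\varepsilon N$ birds of $S$ lie in narrow cages, and move all $m=|S|$ birds into the slab. The birds of $R$ are then isolated, so Eq. (2) gives $\Theta\le C^NJ^{CN/\Lambda}\le C^N$. In Eq. (7) we have $\alpha'=1$ and
$$
\lambda(G)\le\frac{2^m(C\delta N)^m\Lambda^{-\varepsilon N}}{m!},\qquad
\lambda(F)=\frac{(N/\Lambda)^m}{m!}.
$$
After summing over $m$, the probability of this event is at most $(C\Lambda^{-\varepsilon}\ln\Lambda)^N$. This is below $e^{-N}$ for large $J$.

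We may thus assume that fewer than $\varepsilon N$ birds of $S$ lie in narrow cages. Any neighbor of $v\in R$ lies in the cage of $v$, and is a neighbor of no other point of $R$. The number of isolated birds is therefore at least
$$
|R|-C\delta N\Lambda^{1/2}-\varepsilon N\ge(p_k-2\varepsilon)N .
$$

At least $(1-p_k-\varepsilon)N$ birds lie in wide cages, which meet at most $C\delta N\Lambda^{1/2}$ cells. Those of the cells that contain at most $\Lambda^{1/3}+1$ birds hold no more than $C\delta N\Lambda^{5/6}\le\varepsilon N$ birds in total. Every bird in the other cells has at least $\Lambda^{1/3}$ neighbors. Replacing $\varepsilon$ by $\varepsilon/2$ completes the proof of Theorem 2.

## VI. Discussion

The simulations of Ref. [1] suggested a qualitative advantage for topological interactions. For birds in three-dimensional space, Theorem 1 shows that any advantage in the connectivity threshold is at most a constant factor. Both interactions require of order $\ln N+\ln J$ neighbors. In particular, at $J=16\,n_c$ the entropic force does not change the order of the threshold from its value for independent positions.

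The much stronger contrast found with abstract graphs has a natural explanation. A graph in which each vertex chooses two random neighbors is already connected with high probability [12]. In space, a local rearrangement can detach a group at a cost of only $e^{-Cn_c}$, and there are of order $N/n_c$ places where this can happen.

Theorem 2 shows that the entropic force is also not simply repulsive. In a metric flock, one isolated bird earns the same factor $J$ as a whole group. Isolated birds therefore fill the box and squeeze everyone else into the remaining space, much as in the depletion effect of colloids [13]. A topological flock must spend $n_c+1$ birds on each new group, and at strong alignment almost all its birds are spent in this way.

These results have limits. The constants in Theorem 1 are far from sharp. They neither decide which interaction has the smaller prefactor nor contradict the numerical results for small flocks. Theorem 2 concerns values of $J$ far above those inferred for starlings, and does not assert that the compressed birds form a single group. Finally, both theorems describe a distribution of positions with no added cohesive potential, and make no claim about dynamics.

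## Appendix A: Spin estimates

We first show that, for any nonnegative couplings, the density $f(u)$ of $u=s_i\cdot s_j$ on $[-1,1]$ is nondecreasing. The argument uses Wolff's embedding of Ising variables [14].

Fix a unit vector $e$ and condition on the components of all spins perpendicular to it. The signs of $s_l\cdot e$ then form an Ising ferromagnet. By Griffiths' first inequality [15], two signs are at least as likely to agree as to disagree. Integrating over the other spins gives $f(s\cdot v)\ge f(s\cdot v')$ whenever $s\cdot e>0$, $v\cdot e>0$, and $v'$ is the reflection of $v$ in $e^\perp$. Any unit vectors with $s\cdot v>s\cdot v'$ are of this form, with $e$ parallel to $v-v'$.

Chebyshev's inequality for monotone functions now gives
$$
\big\langle e^{-\gamma(1-u)}\big\rangle\ge\frac{1-e^{-2\gamma}}{2\gamma}\ge\frac1{1+2\gamma}.
$$
Applied with the weight $e^{\gamma u}$, it also shows that if $K_{ij}\ge\gamma$, then
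$$
\langle s_i\cdot s_j\rangle\ge\mathcal L(\gamma)\equiv\coth\gamma-1/\gamma\ge1-1/\gamma.\tag{A1}
$$
These are the two statements in (S1).

To prove (S2), subtract $\gamma$ from every coupling in the clique $Q$. Represent the subtracted part by a Gaussian integral,
$$
e^{\frac\gamma2|\sum_Qs_i|^2}\propto\int d^3\phi\;e^{-|\phi|^2/2\gamma+\phi\cdot\sum_Qs_i}.
$$
Write $\phi=hs_*$ with $|s_*|=1$. At fixed $h$ we have a ferromagnet in which $s_*$ is coupled to each member of $Q$ with strength $h$. Let $\Phi(h)$ be its partition function, with these couplings entering as $e^{hs_*\cdot s_i}$. By Eq. (A1), $\Phi'/\Phi\ge\mu\mathcal L(h)$.

The density of $h$ is proportional to $h^2e^{-h^2/2\gamma}\Phi(h)$. Integrating the derivative of $he^{-h^2/2\gamma}\Phi(h)$ over $(0,\infty)$ gives
$$
\frac1\gamma=\Big\langle\frac1{h^2}+\frac{\Phi'}{h\Phi}\Big\rangle\ge\mu\Big\langle\frac{\mathcal L(h)}h\Big\rangle .
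$$
The ratio $h[1-\mathcal L(h)]/\mathcal L(h)$ is bounded, since it is continuous and has finite limits at zero and infinity. Using Eq. (A1) again,
$$
\langle1-s_i\cdot s_*\rangle\le\langle1-\mathcal L(h)\rangle\le C/(\gamma\mu).
$$
Equation (5), with $s_*$ in place of $s_0$, now gives (S2).

## Appendix B: Geometry of the neighborhoods

We begin with (G2). A topological clique of size $\mu$ uses at least $\mu(\mu-1)/2$ of its members' $k\mu$ outgoing links, so $\mu\le2k+1$.

Let $D$ have radius $\rho$, and consider birds with $r_i\ge\rho$ whose balls meet $D$. We show that they form at most $C$ cliques, by a standard argument with cones [16]. Those within $10\rho$ of the center can be divided into $C$ sets of diameter less than $\rho$, each of which is a clique.

Divide the others into $C$ cones of angular diameter $30^\circ$, according to their shortest displacement from the center. Take two birds in one cone, at distances $d\ge d'\ge10\rho$. Their squared separation is at most
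$$
d^2+d'^2-\sqrt3\,dd'\le(d-\rho)^2 .
$$
This inequality follows by convexity in $d'$ from the cases $d'=10\rho$ and $d'=d$. The farther bird has radius at least $d-\rho$, so the two are coupled.

The remaining birds whose balls meet $D$ have $r_i<\rho$, and their balls lie in $3D$. Select the one with the smallest radius. By the preceding argument, all remaining birds whose balls meet its ball form at most $C$ cliques. Set these birds aside and repeat. The selected balls are disjoint and each holds $k+1$ birds, so there are at most $\nu(3D)/k$ rounds. The same procedure applied to the whole flock takes at most $N/k$ rounds. This proves (G2).

For (G1) in the topological case, apply the cone argument to an arbitrarily small ball around $i$. It shows that at most $Ck$ birds have $i$ as a neighbor. In the metric case, the neighbors of $i$ lie in at most $C$ cells. A cell with $\mu$ birds contributes at most $\mu/\max(\mu-1,1)\le2$ to $\sum_jn_{ji}/n_j$.

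For (G3), put $p_{ij}=n_{ij}/n_i$, and let $p'_{ij}$ be its value after the change. For a retained bird $i$, the differences $p'_{ij}-p_{ij}$ cannot take both signs as $j$ runs over retained birds. In the metric case, the retained neighbors are unchanged and only their normalization varies. In the topological case, the old and new sets of retained neighbors are nested. Since each nonzero row sums to one,
$$
\sum_j(p'_{ij}-p_{ij})_+\le\sum_{j\in S}p_{ij}+\sum_{j\in S'}p'_{ij}.
$$
Each inserted bird contributes at most one. Summing over $i$ and using (G1) proves (G3).

## Appendix C: Cages in a nearly optimal packing

We use units in which $r_c=1$, and let $V=\kappa_0/\sqrt2$ be the volume of the box.

The input is the following form of Hales's theorem, from Section 1 of Ref. [10]. In a maximal $1$-separated subset of space, each point $v$ determines a local configuration, called its decomposition star, in a compact space. There is a continuous function $e\ge0$ on this space such that
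$$
\operatorname{vol}\Omega(v)+a(v)=1/\sqrt2+e(v).
$$
Here $\Omega(v)$ is the Voronoi cell, and $a$ is a local correction whose sum over a ball of radius $\rho\ge1$ is at most $C\rho^2$. The function $e$ is a multiple of the deficit of Hales's score from its maximum. It vanishes only if the points within distance $1.255$ of $v$ are twelve points in the face-centered cubic or hexagonal close-packed contact pattern.

Apply this to the periodic extension of $\hat R$. The sum of $a$ over a period is nonpositive, so
$$
\sum_{v\in\hat R}e(v)\le V-|\hat R|/\sqrt2\le d/\sqrt2 .
$$
In particular $|\hat R|\le\kappa_0$, so $d\ge0$ and $|\hat R\setminus R|\le d$. By compactness, for any fixed $\eta>0$, all but $Cd$ points have surroundings within $\eta$ of one of the two patterns.

Call $v$ *good* if every point of $\hat R$ within a fixed distance $\rho_2$ has this property and belongs to $R$. At most $Cd$ points are not good. For these we put $\gamma_v=1$.

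A packing with one of the two patterns at every point is a close packing of hexagonal layers [11]. By compactness again, we can choose $\eta$ and $\rho_2$ so that the radius-ten neighborhood of each good point is as close as we wish to a piece of such a packing.

Such a packing tiles space face to face by regular tetrahedra and octahedra. Eight tetrahedra and six octahedra meet at each point. All faces are triangles, so a small displacement of the vertices leaves these polyhedra convex, with disjoint interiors. The polyhedra are determined by which pairs of points are within distance $1.1$. Hence those constructed around different good points either coincide or have disjoint interiors.

Near the regular shape, the volume of either polyhedron is a smooth function of its edge lengths, because both are infinitesimally rigid. At the regular shape the partial derivatives are equal by symmetry, and positive by scaling. The volumes at unit edge length are $\sqrt2/12$ and $\sqrt2/3$.

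Let $1+g_v$ be the longest of the twelve edges at a good point $v$. Share the volume of each polyhedron equally among its vertices. Since all edges have length at least one, $v$ receives at least
$$
\frac84\cdot\frac{\sqrt2}{12}+\frac66\cdot\frac{\sqrt2}{3}+cg_v=\frac1{\sqrt2}+cg_v .
$$
These shares total at most $V$, and there are at least $\kappa_0-Cd$ good points. Therefore $\sum_vg_v\le Cd$.

Finally, let $v$ be good. Suppose that $h=|y-v|\le1$ and that $y$ is farther than one from every other point of $R$. In both patterns, every direction is within $45^\circ$ of a contact direction. So, for a small enough perturbation, one of the twelve neighbors $w$ makes an angle with $y-v$ whose cosine is at least $0.7$. The inequality $|y-w|^2>1$ then gives
$$
1.4\,h\le h^2+(1+g_v)^2-1\le h+3g_v .
$$
Thus $h\le8g_v$, and $\gamma_v=\min(1,8g_v)$ proves the cage lemma.
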